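\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\BR}{\mathbb R}\newcommand{\BC}{\mathbb C}
\newcommand{\BB}{\mathbb B}\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}\newcommand{\bb}{\mathbf b}
\newcommand{\bP}{\mathbf P}\newcommand{\sE}{\mathsf E}\newcommand{\sM}{\mathsf M}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
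\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Higher rank restriction beyond the Stein--Tomas exponent]{Higher rank Fourier restriction and spectral projector estimates beyond the Stein--Tomas exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be a regular $K$-orbit in the tangent space of an irreducible symmetric space of noncompact type, of dimension $n$ and rank $r$. Mockenhaupt, and at the endpoint Harris, Hou and Huang, bounded the Fourier extension operator of $\cO$ into $L^p$ for $p\ge 2+\frac{4r}{n-r}$. The analogue of Stein's restriction conjecture asks for $p>2+\frac{2r}{n-r}$. We prove this conjecture for $p>2+\frac{3r}{n-r}$, off the critical line, in every rank and for every root system. For bounded data we reach an explicit exponent $p_*$ between $2+\frac{8r}{3(n-r)}$ and $2+\frac{3r}{n-r}$. For $p>p_*$ we also obtain the sharp power in the $L^p\to L^p$ bound for the associated Euclidean spectral projectors.
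\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier restriction}
Let $\mu$ be the surface measure on the unit sphere of $\BR^n$. Tomas and Stein showed that $f\mapsto (fd\mu)^\vee$ maps $L^2(\mu)$ to $L^p(\BR^n)$ for $p\ge\frac{2(n+1)}{n-1}$, and no smaller $p$ is possible. Stein conjectured that for bounded $f$ every $p>\frac{2n}{n-1}$ is allowed. Progress on this conjecture in higher dimensions began with Bourgain \cite{Bou91}; see \cite{BG11,GHI19,WW24} for later steps. The full range for $S^2$ is the subject of the recent manuscript \cite{Ope26}, and a proof of the local smoothing conjecture in all dimensions is reported in \cite{Kul26}. Neither is used here.

The spheres are the rank one members of a larger family. Let $G$ be a connected noncompact simple Lie group with finite center, $K$ a maximal compact subgroup, and $\fg=\fk+\fp$ the Cartan decomposition. Let $\fa\subset\fp$ be maximal abelian, with open Weyl chamber $\fa^+$, and put
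\[
n=\dim\fp,\qquad r=\dim\fa,\qquad d=n-r.
\]
For $\Lambda\in\fa^+$, the orbit $\cO_\Lambda=\operatorname{Ad}K(\Lambda)$ has dimension $d$ and codimension $r$. When $G=\SL_N(\BR)$, it is the set of traceless symmetric matrices with a given simple spectrum. Let $\mu_\Lambda$ be its invariant probability measure, and let
\[
E_\Lambda f(x)=\int_{\cO_\Lambda}f(\xi)e^{i\langle x,\xi\rangle}d\mu_\Lambda(\xi),\qquad x\in\fp .
\]
We study the estimate
\begin{equation}\label{eq:ext}
\|E_\Lambda f\|_{L^p(\fp)}\lesssim\|f\|_{L^q(\mu_\Lambda)} .
\end{equation}
Testing on $f=1$ (see \cite{Cle87}) and on Knapp's example shows that it requires
\begin{equation}\label{eq:nec}
p>\frac{2n}{n-r}\qquad\text{and}\qquad p\ge\frac{n+r}{n-r}\,q' .
\end{equation}
The higher rank form of Stein's conjecture is that \eqref{eq:nec} is also sufficient. Mockenhaupt \cite{Moc91} proved \eqref{eq:ext} for $q=2$ and $p>p_c=\frac{2(n+r)}{n-r}$, and Harris, Hou and Huang \cite{HHH26} added the endpoint $p=p_c$. We know of no earlier estimate for $\cO_\Lambda$ with $r\ge2$ and $p<p_c$.

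Our main result proves the conjecture, off the critical line, on half of the remaining interval of exponents.

\begin{theorem}\label{thm:1}
Let $B\subset\fa^+$ be compact and let $\Lambda\in B$. Then \eqref{eq:ext} holds whenever
\[
p>\frac{2n+r}{n-r}=2+\frac{3r}{d}\qquad\text{and}\qquad p>\frac{n+r}{n-r}\,q' .
\]
The implied constant depends only on $G$, $B$, $p$ and $q$.
\end{theorem}

The method gives more when the root system is taken into account. Let $\Delta^+$ be the set of positive restricted roots, with multiplicities $m_\alpha$. For a subspace $\fc\subset\fa$, define
\[
d(\fc)=\sum_{\alpha\in\Delta^+,\ \alpha|_\fc\neq0}m_\alpha,\qquad
d_+(\fc)=\max_{H\in\fc}\sum_{\alpha\in\Delta^+,\ \alpha(H)>0}m_\alpha ,
\]
and set
\begin{equation}\label{eq:pstar}
p_*=2+\max_{0\ne\fc\subset\fa}\frac{8\dim\fc}{d(\fc)+2d_+(\fc)} .
\end{equation}

\begin{theorem}\label{thm:2}
With $\Lambda$ as in Theorem \ref{thm:1}, the estimate \eqref{eq:ext} holds for $p>p_*$ and $q>\frac{4p_*}{p_*+2}$. Moreover,
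\[
2+\frac{8r}{3d}\le p_*\le 2+\frac{3r}{d}.
\]
If the restricted root system is $B_2$, $BC_2$ or $G_2$, then $p_*=2+\frac{8r}{3d}$, and Theorem \ref{thm:1} holds with $p_*$ in place of $2+\frac{3r}d$.
\end{theorem}

Here are some examples.
\[
\begin{array}{c|c|c|c}
G&\text{\cite{Moc91,HHH26}}&\text{Theorems \ref{thm:1} and \ref{thm:2}}&\text{conjecture}\\ \hline
\SL_N(\BR)&p\ge2+8/N&p>2+6/N&p>2+4/N\\
\SL_N(\BC)&p\ge2+4/N&p>2+3/N&p>2+2/N\\
\operatorname{Sp}_4(\BR)&p\ge4&p>10/3&p>3\\
G_2\text{ (split)}&p\ge10/3&p>26/9&p>8/3
\end{array}
\]

Most earlier work in higher codimension concerns quadratic manifolds. Gan, Guth and Oh \cite{GGO23} developed the Bourgain--Guth method for these, and obtained $p>2+6/d+O(d^{-2})$ for a class of codimension two. Quadratic surfaces of codimension two in $\BR^5$, the dimensions of our case $\SL_3(\BR)$, are studied in \cite{GO22,DV26}. The orbits are not quadratic graphs, and their second fundamental form degenerates on every root hyperplane.

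\subsection{Spectral projector}
For $\xi\in\fp$, let $\xi^+\in\overline{\fa^+}$ be its $K$-conjugate. Fix $\chi\in C_c^\infty(\fa)$, and for large $R$ let $\bP_R$ be the Fourier multiplier on $\fp$ with symbol $\chi(R(\xi^+-\Lambda))$. This is a smooth joint spectral projector for the $K$-invariant constant coefficient differential operators. After rescaling, it is the flat model of the projectors in \cite{Mar16,HHH26}.

\begin{theorem}\label{thm:3}
Let $\Lambda\in B$. For $p_*<p<\infty$ and every $\epsilon>0$,
\[
\|\bP_R\|_{L^p(\fp)\to L^p(\fp)}\lesssim_{\epsilon}R^{\frac{n-r}2-\frac np+\epsilon}.
\]
\end{theorem}

For $p\ge p_c$ this follows from the Stein--Tomas estimate. The power is sharp when $\chi\geq0$ is not zero: the norm dominates the $L^{p'}$ norm of the kernel, which is $\gtrsim R^{\frac{n-r}2-\frac np}$ by stationary phase in a regular cone. By dyadic summation, the Bochner--Riesz symbol $\dist(\xi,\cO_\Lambda)^\gamma$, smoothly cut off near $\cO_\Lambda$, is an $L^p$ multiplier for $p>p_*$ and $\gamma>\frac{n-r}2-\frac np$.

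\begin{rmk}
We do not prove the full conjecture. Our results say nothing about $\frac{2n}{n-r}<p\le p_*$, or about the critical line below $p_c$. In rank one they are not new.
\end{rmk}

The proof follows the scheme of Wang and Wu \cite{WW24}, which combines refined decoupling \cite{GIOW20} with Wolff's two-ends reduction \cite{Wol95} and an incidence bound. Our incidence bound is a form of Bourgain's bush argument \cite{Bou91}. For hypersurfaces, this combination has been used by Gao, Wu and Xi \cite{GWX25} and by Ballesta-Yag\"ue, Hickman and Roy \cite{BHR26}. When $\dim\fc=1$, the quotient in \eqref{eq:pstar} has the form of the signature exponent of Hickman and Iliopoulou \cite{HI22}. The one deep input is the decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZ23}, which we iterate as in Pramanik and Seeger \cite{PS07}.

In higher rank a wave packet lies along a maximal flat, and two distant points determine that flat only when their difference is far from every wall. The usual reduction to a smaller ball therefore fails. We induct instead over boxes in $\fa$ built from flags of intersections of walls. Each box has its own caps, its own planks and its own, possibly indefinite, curvature. Section \ref{sec:roots} proves an inequality for root systems which shows that the resulting losses in decoupling are affordable. Sections \ref{sec:planks} and \ref{sec:dec} supply the geometry and the decoupling for each box, and Section \ref{sec:main} carries out the induction. The theorems are deduced in Sections \ref{sec:restr} and \ref{sec:proj}.

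\section{Notation}

\subsection{Lie groups and algebras}
We give $\fg$ the inner product defined by the Killing form and the Cartan involution. We identify $K$ with its image in $O(\fp)$, and write $kx$ for $\operatorname{Ad}k(x)$. Let $M$ be the centralizer of $\fa$ in $K$. There are orthogonal decompositions
\[
\fp=\fa\oplus\bigoplus_{\alpha\in\Delta^+}\fp_\alpha,\qquad \fk=\fm\oplus\bigoplus_{\alpha\in\Delta^+}\fk_\alpha ,
\]
and isometries $Y\mapsto Y'$ from $\fk_\alpha$ to $\fp_\alpha$ such that $[Y,H]=\alpha(H)Y'$ for $H\in\fa$. For a subspace $V\subset\fp$, let $\pi_V$ be the orthogonal projection and $\BB(V)$ the closed unit ball. We write $\alpha(x)=\alpha(\pi_\fa x)$, and $H_\alpha\in\fa$ is the vector dual to $\alpha$.

For a subspace $\fb\subset\fa$, let $V(\fb)$ and $\fk(\fb)$ be the sums of the $\fp_\alpha$ and of the $\fk_\alpha$ with $\alpha|_\fb\ne0$. Both have dimension $d(\fb)$. The centralizer $K_\fb$ of $\fb$ in $K$ has Lie algebra $\fk(\fb)^\perp$. It preserves the centralizer $V(\fb)^\perp$ of $\fb$ in $\fp$, and hence also $V(\fb)$.

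\subsection{Shapes}
Fix an integer $J\ge10$. Let $L$ be large, and put $R=L^{2J}$. A \emph{shape} $\bb$ is a chain
\[
\fa=\fb_0=\dots=\fb_{10}\supset\fb_{11}\supset\dots\supset\fb_J
\]
of intersections of root hyperplanes. We set $\fb_j=0$ for $j>J$. Write $\bb'\le\bb$ if $\fb_j'\subset\fb_j$ for all $j$. To a shape we attach the numbers
\[
j(\alpha)=\max\{j:\alpha|_{\fb_j}\ne0\},\qquad v=\prod_{j=1}^JL^{2\dim\fb_j},\qquad \cN=\prod_{j=1}^JL^{d(\fb_j)}=\prod_{\alpha\in\Delta^+} L^{j(\alpha)m_\alpha},
\]
the set $\cS=\{\alpha\in\Delta^+:j(\alpha)>10\}$, and the \emph{plank}
\[
P=\sum_{j=0}^J\Big(L^{2j}\BB(\fb_j)+L^j\BB(V(\fb_j))\Big).
\]
Thus $P$ has width $\asymp L^{2j}$ along $\fb_j\ominus\fb_{j+1}$ and width $\asymp L^{j(\alpha)}$ along $\fp_\alpha$, so $|P|\asymp v\cN$. Let $P^*$ be its polar body. A vector $\zeta\in P^*$ satisfies $|\pi_{\fb_j}\zeta|\le L^{-2j}$ and $|\pi_{V(\fb_j)}\zeta|\le L^{-j}$ for all $j$, and conversely up to a constant. We also use the thicker plank
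\[
\Pi=R\big(P^*+\BB(\fa)\big),\qquad |\Pi|\asymp R^n/\cN .
\]
Finally, define a left invariant metric on $K/M$ by
\[
\varrho(k,k')=\max_{0\le j\le J}L^j\big\|(k-k')|_{\fb_j}\big\| .
\]
Let $\Theta$ be a maximal $1$-separated subset of $K/M$, with representatives $k_\theta\in K$, and let $\|\cdot\|_\theta$ be the norm with unit ball $k_\theta P$. The objects attached to another shape $\bb'$ are denoted $P'$, $\varrho'$, and so on.

The \emph{spectrum} of a function is the support of its Fourier transform. A family $(F_\theta)_{\theta\in\Theta}$ in $L^2(\fp)$ is \emph{$A$-admissible} if each $F_\theta$ has spectrum in $k_\theta(\Lambda+AP^*)$.

\subsection{Exponents and constants}
We call $(s,\sigma)$ \emph{allowed} if $0<\sigma\le s$ and
\begin{equation}\label{eq:allowed}
2\dim\fc\le\Big(s-\frac\sigma2\Big)d(\fc)+\sigma\,d_+(\fc)\qquad\text{for every subspace }\fc\subset\fa .
\end{equation}
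Implied constants and the letter $C$ may depend on $G$, $B$, $s$, $\sigma$, $J$, and on a constant $A$ when one is fixed. They never depend on $L$, which is taken large in terms of these quantities. The letter $\kappa$ denotes exponents that depend only on $G$ and $s$, and in particular not on $J$ or $A$.

\section{Root system estimates}\label{sec:roots}

Comparing a generic $H\in\fc$ with $-H$ gives
\begin{equation}\label{eq:half}
d_+(\fc)\ge d(\fc)/2 .
\end{equation}
The next inequality is where we use that $G$ is simple.

\begin{proposition}\label{prop:roots}
For every subspace $\fc\subset\fa$ we have $d(\fc)+d_+(\fc)\ge\frac{2d}{r}\dim\fc$.
\end{proposition}

\begin{proof}
Put $t=\dim\fc$ and $l=r-t$. We may assume that $0<t<r$. Given $H\in\fc$, let a positive root score $2m_\alpha$ if $\alpha(H)>0$, and $m_\alpha$ if $\alpha(H)<0$. The total score is at most $d(\fc)+d_+(\fc)$.

\emph{Type $A$.} Here $\fa=\BR^N/\BR(1,\dots,1)$ with $N=r+1$, all multiplicities equal some $m$, and $2d/r=mN$. Choose a set $I$ of $t+1$ coordinates that are independent on the preimage of $\fc$. Take $H\in\fc$ whose coordinates in $I$ strictly decrease. The roots with both indices in $I$ score $mt(t+1)$. For $j\notin I$, at least $t$ of the differences $H_i-H_j$ with $i\in I$ are nonzero. The total is at least $mt(t+1)+mt(N-t-1)=mtN$.

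\emph{Types $B$, $C$, $D$, $BC$.} Let $a$ be the multiplicity of $e_i\pm e_j$, and let $b\ge0$ be the total multiplicity of $e_i$ and $2e_i$. Then $2d/r=2a(r-1)+2b$. Let $I$ be the lexicographically first set of $t$ coordinates that are independent on $\fc$. Take a generic $H\in\fc$ whose coordinates in $I$ are positive and strictly decreasing. The roots involving only indices in $I$ score $2at(t-1)+2bt$.

For $i\in I$ and $j\notin I$, we claim that the two positive roots involving both $i$ and $j$ score at least $2a$. This is clear if neither vanishes at $H$. Otherwise $H_j=\pm H_i$ on all of $\fc$. This forces $i<j$ by the choice of $I$, and the other root then takes the value $2H_i>0$. The total is at least $2at(t-1)+2bt+2at(r-t)=2td/r$.

\emph{Exceptional types.} Put $d_0=d-d(\fc)$. This counts the positive roots in a parabolic subsystem of rank at most $l$. By \eqref{eq:half}, we are done if
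\begin{equation}\label{eq:easy}
\frac{d_0}d\le1-\frac{4t}{3r}.
\end{equation}
In type $G_2$ we have $d_0\le d/3$, which is \eqref{eq:easy}. In type $F_4$ we have $d_0\le d/4$ for $l=2$ and $d_0\le d/2$ for $l=3$, so \eqref{eq:easy} holds for $l\ge2$. In type $E$ we may normalize the multiplicities to be $1$, so that $d=36,63,120$ for $r=6,7,8$. For $l=1,\dots,7$ we have $d_0\le1,3,6,12,20,36,63$ respectively. This gives \eqref{eq:easy} for $l\geq2$, except in $E_8$ with $l=2$.

In the remaining cases, choose a set $I$ of $l$ simple roots such that the $H_\beta$, $\beta\in I$, span a complement $\fa_I$ of $\fc$. Choose $H'\in\fa_I$ with $\Lambda+H'\in\fc$, and let $\nu$ be the total multiplicity of the positive roots with $\alpha(H')<0$. Then $d_+(\fc)\ge d-\nu$, so it suffices to prove
\[
\nu+d_0\le 2ld/r .
\]
Let $\Delta_I$ be the subsystem generated by $I$. Its Weyl group permutes $\Delta^+\setminus\Delta_I$, and the sum of the roots in any orbit vanishes on $\fa_I$.

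Suppose that $I=\{\beta\}$. In type $E$ there are $2h-4$ other positive roots not orthogonal to $\beta$, where $h=2d/r$. At most half of them are negative at $H'$, so $\nu\le h-1$, while $d_0\le1$. In type $F_4$, let $m=m_\beta$ and let $m'$ be the multiplicity of the other root length. There are $8$ such roots of the same length as $\beta$ and $6$ of the other length. Hence $\nu+d_0\le5m+3m'+\max(m,m')\le6(m+m')=2d/r$.

Finally, consider $E_8$ with $l=2$. Since $d_0\le 3$, we need $\nu\le57$. If $\Delta_I=A_2$, the roots orthogonal to it form $E_6$. The other $120-36-3=81$ positive roots fall into orbits of size three, so $\nu\le54+3$. If $\Delta_I=A_1\times A_1$, the orthogonal roots form $D_6$. The Weyl group of $\Delta_I$ contains $-1$ on $\fa_I$, so $\nu\le 88/2+2$.
\end{proof}

\begin{corollary}\label{cor:allowed}
The pair $(\frac{3r}{2d},\frac rd)$ is allowed, and so is $(s,s)$ whenever $2+2s\ge p_*$. We have $2+\frac{8r}{3d}\le p_*\le2+\frac{3r}d$, with equality on the left in types $B_2$, $BC_2$ and $G_2$.
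\end{corollary}

\begin{proof}
The first two statements restate Proposition \ref{prop:roots} and \eqref{eq:pstar}. The choice $\fc=\fa$ gives the lower bound for $p_*$. By \eqref{eq:half}, $d(\fc)+2d_+(\fc)\ge\frac43(d(\fc)+d_+(\fc))$, which gives the upper bound.

In rank two, equality on the left means that $d(\fc)+2d_+(\fc)\ge3d/2$ for every line $\fc$. This follows from \eqref{eq:half} if $d(\fc)\ge3d/4$. That covers lines which are not walls, and all lines in type $G_2$, where the multiplicities are equal. In types $B_2$ and $BC_2$ we have $3d/2=3a+3b$. The lines through $e_1$, $e_2$, $e_1+e_2$ and $e_1-e_2$ give $6a+3b$, $4a+3b$, $3a+6b$ and $3a+4b$.
\end{proof}

\section{Plank estimates}\label{sec:planks}

Fix a shape $\bb$, and let $\fb$ be one of the $\fb_j$. The map $k\mapsto k|_\fb$ embeds the compact manifold $K/K_\fb$ in $\operatorname{Hom}(\fb,\fp)$. Hence, if $\|(k-1)|_\fb\|\le\delta$, then
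\begin{equation}\label{eq:factor}
k=e^Y\ell\qquad\text{with }\ell\in K_\fb,\quad Y\in\fk(\fb),\quad |Y|\lesssim\delta .
\end{equation}
Write $V=V(\fb)$. Since $[Y,\fb]\subset V$ and $\ell V=V$, for $H\in\BB(\fb)$ and $x\in\BB(V)$ we obtain
\begin{equation}\label{eq:move}
kH-H\in C\delta\,\BB(V)+C\delta^2\,\BB(\fp),\qquad kx\in\BB(V)+C\delta\,\BB(\fp).
\end{equation}

\begin{lemma}\label{lem:stable}
Suppose that $\varrho(k,1)\lesssim1$. Then $kP\subset CP$, and $|\pi_\fa(kx-x)|\lesssim1$ for $x\in P$. Moreover,
\[
kP^*\subset CP^*,\qquad (k-1)\BB(\fa)\subset CP^*,\qquad k\Pi\subset C\Pi .
\]
If $\bb'$ is any shape and $\varrho'(k,k')\lesssim1$, then $kP\subset Ck'\Pi'$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:move} with $\fb=\fb_j$ and $\delta=CL^{-j}$ to each summand of $P$. Since $V(\fb_j)\perp\fa$ and $\BB(\fp)\subset P$, this gives the first two assertions. They also hold for $k^{-1}$, so the next two follow by duality, and together these give $k\Pi\subset C\Pi$. Finally, $P\subset CR\,\BB(\fa)+CR^{1/2}\BB(\fa^\perp)\subset C\Pi'$, and we apply the previous assertion to $\bb'$.
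\end{proof}

\begin{lemma}\label{lem:overlap}
A $\varrho$-ball of radius $\asymp1$ has measure $\asymp\cN^{-1}$. For fixed $A$, two of the sets
\[
k_\theta\big(\Lambda+AP^*+L^{-1}\BB(\fa)\big),\qquad\theta\in\Theta,
\]
can meet only if their indices are at $\varrho$-distance $O(1)$. In particular, each meets $O(1)$ others.
\end{lemma}

\begin{proof}
Since $\fb_{10}=\fa$, a point at bounded $\varrho$-distance from the identity coset has the form $e^YM$ with $Y\in\fm^\perp$ small. For such $Y$ and $H\in\fa$, we have $e^YH-H=(1+O(|Y|))[Y,H]$ with $[Y,H]\perp\fa$. Therefore
\begin{equation}\label{eq:small}
|e^{\pm Y}H-H|\asymp|\pi_{\fa^\perp}e^{\pm Y}H|\asymp|[Y,H]| .
\end{equation}
It follows that $\varrho(e^Y,1)\asymp\max_\alpha L^{j(\alpha)}|Y_\alpha|$, which gives the measure of a ball.

Now let $\xi\in\Lambda+AP^*+L^{-1}\BB(\fa)$. As $\xi$ is close to $\Lambda$, we can write $\xi=e^Y\xi^+$ with $Y\in\fm^\perp$ small and $\xi^+$ close to $\Lambda$. For $H\in\BB(\fb_j)$, the regularity of $\xi^+$ gives
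\[
|\pi_{\fa^\perp}e^{-Y}H|\asymp|[\xi^+,e^{-Y}H]|=|[\xi,H]|\lesssim|\pi_{V(\fb_j)}\xi|\lesssim L^{-j}.
\]
By \eqref{eq:small}, $\varrho(e^Y,1)\lesssim1$. The angular part of a regular element is unique in $K/M$, so the second assertion follows.
\end{proof}

The next lemma says that two points whose difference is far from the walls nearly determine the direction of a plank through them.

\begin{lemma}\label{lem:twopoints}
For every $x\in\fp$, there are $O(L^\kappa)$ elements $\theta\in\Theta$ such that
\[
k_\theta^{-1}x\in2LP\qquad\text{and}\qquad|\alpha(k_\theta^{-1}x)|\ge L^{2j(\alpha)-3}\quad\text{for all }\alpha\in\cS .
\]
\end{lemma}

\begin{proof}
If $\cS$ is empty then $\#\Theta\lesssim L^{10d}$, so assume it is not. Let $\mathcal K$ be the set of $k\in K$ for which $z=kx$ lies in $CLP$ and satisfies $|\alpha(z)|\ge\frac12L^{2j(\alpha)-3}$ for all $\alpha\in\cS$. By Lemma \ref{lem:stable}, $\mathcal K^{-1}$ contains the open $\varrho$-ball of radius $1/2$ about each $\theta$ being counted. These balls are disjoint, so it suffices to show that $|\mathcal K|\lesssim L^\kappa/\cN$.

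Put $V=V(\fb_{11})=\bigoplus_{\alpha\in\cS}\fp_\alpha$ and $\Psi(k)=\pi_V(kx)$. Then $|\Psi(\mathcal K)|\lesssim L^d\cN$. At $k\in\mathcal K$, the derivative of $\Psi$ is $Y\mapsto\pi_V[Y,z]$. Restrict it to $\fk(\fb_{11})$, and consider its block from $\fk_\beta$ to $\fp_\alpha$.

The component $\pi_\fa z$ contributes $\delta_{\alpha\beta}\alpha(z)$. The component of $z$ in $\fp_\gamma$ contributes only if $\gamma=\pm\alpha\pm\beta$, and then $j(\gamma)\le\max(j(\alpha),j(\beta))$. After dividing the block by $L^{j(\alpha)+j(\beta)}$, we thus obtain a diagonal matrix with entries of modulus at least $\frac12L^{-3}$, plus an error $O(L^{-10})$. The Jacobian of $\Psi$ on $\mathcal K$ is therefore
\[
\gtrsim L^{-3d}\prod_{\alpha\in\cS}L^{2j(\alpha)m_\alpha}\ge L^{-23d}\cN^2 .
\]

The fibers of $\Psi$ are intersections of the compact real algebraic manifold $K\subset O(\fp)$ with affine subspaces. By B\'ezout's theorem and the Cauchy--Crofton formula, their parts of codimension $\dim V$ in $K$ have uniformly bounded volume. The coarea formula now gives $|\mathcal K|\lesssim L^{24d}/\cN$.
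\end{proof}

\section{Decoupling estimates}\label{sec:dec}

We use the following consequence of the main theorem of \cite{GOZZ23}.

\begin{theorem}[\cite{GOZZ23}, Theorem 1.1]\label{thm:gozz}
Let $V$ and $\fb$ be Euclidean spaces, let $Q:V\to\fb$ be a quadratic map, and put $Q_H=\langle Q,H\rangle$. For $\sigma>0$ let
\[
\gamma=\max\big(\sigma\dim V'-2\dim\fb+2\dim\fc\big),
\]
the maximum being over subspaces $V'\subset V$ and $\fc\subset\fb$ such that $Q_H|_{V'}=0$ for all $H\in\fc$. Let $\square$ run over the cubes of a grid of side $L^{-1}$ in a bounded subset of $V$. If each $h_\square$ has spectrum in $\{(y,z):y\in2\square,\ |z-Q(y)|\le L^{-2}\}$, then for every $\epsilon>0$,
\[
\Big\|\sum_\square h_\square\Big\|_{2+2\sigma}^{2+2\sigma}\lesssim_\epsilon L^{\gamma+\epsilon}\Big(\sum_\square\|h_\square\|_{2+2\sigma}^2\Big)^{1+\sigma}.
\]
\end{theorem}

In the notation of \cite{GOZZ23}, their formula with $q=2$ and $p=2+2\sigma$ reads
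\[
p\,\Gamma_{2,p}=\max_{d',n'}\big(\sigma(d'-\mathfrak d_{d',n'})-2(n-n')\big).
\]
If $n'$ forms on a space of dimension $d'$ depend on only $\mathfrak d_{d',n'}$ variables, they vanish on a subspace of dimension $d'-\mathfrak d_{d',n'}$. Thus $p\,\Gamma_{2,p}\le\gamma$.

We apply the theorem with $\fb\subset\fa$, $V=V(\fb)$ and
\begin{equation}\label{eq:Q}
Q_H(y)=-\frac12\sum_{\alpha|_\fb\neq0}\frac{\alpha(H)}{\alpha(\Lambda)}|y_\alpha|^2 .
\end{equation}
The constants are uniform for $\Lambda\in B$, since $\Lambda$ can be removed by rescaling the $y_\alpha$. The form $Q_H$ is definite on the sum of the $\fp_\alpha$ with $\alpha(H)>0$, so $\dim V'\le d(\fb)-d_+(\fc)$. If $(s,\sigma)$ is allowed, then \eqref{eq:allowed} and $d(\fc)\le d(\fb)$ give
\begin{equation}\label{eq:gamma}
\gamma\le\gamma(\fb):=\Big(s+\frac\sigma2\Big)d(\fb)-2\dim\fb .
\end{equation}
Taking $\fc=\fb$ in \eqref{eq:allowed} shows that $\gamma(\fb)\ge0$.

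Fix $N=4Jd+20n$. Given a family $(F_\theta)$, define
\begin{equation}\label{eq:G}
G_\theta(x)=\sup_{y\in\fp}|F_\theta(x+y)|^2\big(1+L^4\|y\|_\theta\big)^{-N}.
\end{equation}
We have $G_\theta\ge|F_\theta|^2$ and $G_\theta(x+y)\le(1+L^4\|y\|_\theta)^NG_\theta(x)$. The following is our refined decoupling inequality.

\begin{proposition}\label{prop:dec}
Let $(s,\sigma)$ be allowed, and let $(F_\theta)$ be $L^3$-admissible. Then
\[
\int_\fp\Big|\sum_\theta F_\theta\Big|^{2+2\sigma}\Big(\sum_\theta G_\theta\Big)^{-\sigma}\lesssim L^\kappa\,\frac{\cN^{s+\sigma/2}}{v}\sum_\theta\|F_\theta\|_2^2 .
\]
\end{proposition}

\begin{proof}
Discard the $F_\theta$ that vanish identically, so that every $G_\theta$ is positive. For $\tau\subset\Theta$, write $F_\tau$ and $G_\tau$ for the sums over $\theta\in\tau$, and set
\[
I(\tau)=\int|F_\tau|^{2+2\sigma}G_\tau^{-\sigma}.
\]

We organize $\Theta$ into a tree. A node $\tau$ of level $j$ has a base point $k_\tau$, and satisfies
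\[
\|(k_\theta-k_\tau)|_{\fb_i}\|\lesssim L^{-i}\qquad\text{for all }\theta\in\tau\text{ and }i\le j .
\]
The root is $\Theta$, at level $0$. Given $\tau$ of level $j<J$, put $\fb=\fb_{j+1}$ and $V=V(\fb)$. By \eqref{eq:factor}, write $k_\tau^{-1}k_\theta=e^{Y_\theta}\ell_\theta$ with $\ell_\theta\in K_\fb$, $Y_\theta\in\fk(\fb)$ and $|Y_\theta|\lesssim L^{-j}$. Let $y_\theta=[Y_\theta,\Lambda]\in V$. The children of $\tau$ are obtained by sorting the $y_\theta$ into cubes of side $L^{-j-1}$. There are $O(L^d)$ of them. Within one child, the $Y_\theta$ differ by $O(L^{-j-1})$, so the child is a node of level $j+1$, with any member as base point. A node of level $J$ has $O(1)$ elements, and hence $I(\tau)\lesssim\sum_{\theta\in\tau}\|F_\theta\|_2^2$ at that level.

H\"older's inequality always gives $I(\tau)\lesssim L^\kappa\sum_{\tau'}I(\tau')$, where $\tau'$ runs over the children. We use this when $j<10$ or $\fb_j\ne\fb_{j+10}$, which happens for at most $10(r+1)$ levels. When $\fb_j=0$ there is only one child. For all other $j$, we claim that
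\begin{equation}\label{eq:step}
I(\tau)\lesssim L^{\gamma(\fb_{j+1})+1/J}\sum_{\tau'}I(\tau').
\end{equation}
This proves the proposition, because $\gamma(\fb_j)\geq0$ and $\prod_{j=1}^JL^{\gamma(\fb_j)}=\cN^{s+\sigma/2}/v$.

To prove \eqref{eq:step}, rotate so that $k_\tau=1$. We have $j\ge10$ and $\fb=\fb_{j+10}$. Let $\xi=k_\theta(\Lambda+\zeta)$ with $\theta\in\tau$ and $\zeta\in L^3P^*$. Write $\xi=e^Y\eta$, where $Y=Y_\theta$ and $\eta=\ell_\theta(\Lambda+\zeta)$. Since $\ell_\theta$ fixes $\fb$ and preserves $V$,
\[
|\pi_V\eta|\le L^{-j-7},\qquad|\pi_\fb(\eta-\Lambda)|\le L^{-2j-17}.
\]
Also $|\eta-\Lambda|\lesssim L^{-7}$, because $|\zeta|\lesssim L^{-7}$ and both $\|(k_\theta-1)|_\fa\|$ and $|Y|$ are $O(L^{-10})$. Expanding $e^Y\eta$ gives
\[
\pi_V\xi=y_\theta+O(L^{-j-7}).
\]
For $H\in\BB(\fb)$, we expand $\langle\xi,H\rangle=\langle\eta,e^{-Y}H\rangle$ and use $[Y,H]\in V$ to get
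\[
\langle\xi-\Lambda,H\rangle=\tfrac12\langle\Lambda,[Y,[Y,H]]\rangle+O(L^{-2j-7})=Q_H(y_\theta)+O(L^{-2j-7}),
\]
with $Q_H$ as in \eqref{eq:Q}.

Let $\phi$ be a Schwartz function on $V\oplus\fb$ with compact spectrum, such that $|\phi|\ge1$ on $\BB(V)+\BB(\fb)$. Put
\[
\phi_U(y,z)=\phi(L^{-j-3}y,L^{-2j-3}z),\qquad U=L^{j+3}\BB(V)+L^{2j+3}\BB(\fb).
\]
For fixed $x\in\fp$, consider the functions $h_{\tau'}(u)=\phi_U(u)F_{\tau'}(x+u)$ on $V\oplus\fb$. Translate their spectra by $-\pi_\fb\Lambda$, and dilate by $L^j$ on $V$ and by $L^{2j}$ on $\fb$. By the two expansions above, Theorem \ref{thm:gozz} then applies. Together with \eqref{eq:gamma} and H\"older's inequality, it gives
\[
\Big\|\sum_{\tau'}h_{\tau'}\Big\|_{2+2\sigma}^{2+2\sigma}\lesssim L^{\gamma(\fb)+1/J}\,G_\tau(x)^\sigma\sum_{\tau'}G_{\tau'}(x)^{-\sigma}\|h_{\tau'}\|_{2+2\sigma}^{2+2\sigma}.
\]
By \eqref{eq:move}, for $\theta\in\tau$,
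\[
k_\theta^{-1}U\subset CL^3\big(L^{2j}\BB(\fb)+L^j\BB(V)+\BB(\fp)\big)\subset CL^{-7}P .
\]
So $G_\tau$ and each $G_{\tau'}$ change by at most a factor $C(1+\|u\|_U)^N$ under translation by $u$, where $\|\cdot\|_U$ has unit ball $U$. Divide the decoupling inequality by $G_\tau(x)^\sigma$ and integrate over $x$. The left side is $\gtrsim|U|I(\tau)$, and the right side is $\lesssim L^{\gamma(\fb)+1/J}|U|\sum_{\tau'}I(\tau')$. This is \eqref{eq:step}.
\end{proof}

\section{Wave packet estimates}\label{sec:main}

For a shape $\bb'$, and for $k\in K$ and $x\in\fp$, let
\[
\omega'_{k,x}(y)=\big(1+\|k^{-1}(y-x)\|_{\Pi'}\big)^{-n-1},
\]
where $\|\cdot\|_{\Pi'}$ has unit ball $\Pi'$. To a family $(F_\theta)$ of shape $\bb$ we attach an energy and a maximal density:
\[
\sE=\frac1v\sum_\theta\|F_\theta\|_2^2,\qquad
\sM=\frac1v\,\sup_{\bb'\le\bb}\ \sup_{k,x}\ \cN'\sum_{\varrho'(\theta,k)\le1}\int|F_\theta|^2\omega'_{k,x}.
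\]
By Lemmas \ref{lem:stable} and \ref{lem:overlap}, replacing the radius $1$ by $2$ changes $\sM$ by a bounded factor. All three theorems follow from the next estimate.

\begin{proposition}\label{prop:main}
Let $(s,\sigma)$ be allowed, and put $p=2+2s$. There is an exponent $\kappa_0$, depending only on $G$ and $s$, with the following property. For every $J$ and $A$, every shape, every $A$-admissible family and every $\lambda>0$,
\[
\lambda^p\,\Big|\Big\{\Big|\sum_\theta F_\theta\Big|>\lambda\Big\}\Big|\lesssim L^{\kappa_0}\,\sE^{(p-\sigma)/2}\,\sM^{\sigma/2}.
\]
\end{proposition}

We prove this by induction on $\sum_j\dim\fb_j$, for all $A$ at once. There are at most $rJ$ steps, so a constant may be lost at each. Write $F=\sum F_\theta$ and $\cX=\{|F|>\lambda\}$. This set has finite measure, since $F\in L^2$.

\subsection{Decomposition}
For each $\theta$, take a partition of unity $\{\psi_T\}$ by lattice translates of a Schwartz function adapted to $k_\theta P$, with spectrum in $Ck_\theta P^*$. We write $T\in\theta$ for these indices and $x_T$ for the centers. Put
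\[
F_T=\psi_TF_\theta,\qquad w_T(x)=(1+\|x-x_T\|_\theta)^{-N},\qquad a_T=\sup|F_T|/w_T .
\]
Since $F_\theta$ has spectrum in a translate of $Ak_\theta P^*$, the reproducing formula gives
\begin{equation}\label{eq:aT}
a_T^2|P|\lesssim\int|F_\theta|^2w_T .
\end{equation}
We sum this over $T$, and we also compare it with $\sM$, using $\bb'=\bb$, $k=k_\theta$ and $x=x_T$. This yields
\begin{equation}\label{eq:coeff}
a_2^2:=\sum_Ta_T^2\lesssim\frac{\sE}{\cN},\qquad a_\infty^2:=\sup_Ta_T^2\lesssim\frac{\sM}{\cN^2}.
\end{equation}

For $T\in\theta$ and $\alpha\in\cS$, define
\[
T^+=x_T+Lk_\theta P,\qquad m_T=|\cX\cap T^+|,\qquad\alpha_T(x)=L^{-2j(\alpha)}\alpha(k_\theta^{-1}x).
\]
By taking quantiles, choose a set $\mathcal C_{T,\alpha}$ of $2\,\#\Delta^+$ real numbers such that
\begin{equation}\label{eq:quant}
|\{x\in\cX\cap T^+:\alpha_T(x)\in\mathcal I\}|\le\frac{m_T}{2\,\#\Delta^+}\quad\text{for every open interval $\mathcal I$ disjoint from $\mathcal C_{T,\alpha}$}.
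\end{equation}
Let $\varphi$ be a Schwartz function on $\BR$ with compact spectrum and $1-\varphi(u)=O(|u|^N)$. Define $\chi_{T,\alpha}$ by
\[
1-\chi_{T,\alpha}(x)=\prod_{c\in\mathcal C_{T,\alpha}}\Big(1-\varphi\big(L^2(\alpha_T(x)-c)\big)\Big).
\]
Its spectrum lies in the segment $\{t\,k_\theta H_\alpha:|t|\le CL^{2-2j(\alpha)}\}$. With $\delta=\dist(\alpha_T(x),\mathcal C_{T,\alpha})$, we have
\begin{equation}\label{eq:chi}
|\chi_{T,\alpha}(x)|\lesssim(1+L^2\delta)^{-N},\qquad|1-\chi_{T,\alpha}(x)|\lesssim\min(1,L^2\delta)^N .
\end{equation}
For nonempty $I\subset\cS$, put
\[
F_\theta^I=\sum_{T\in\theta}F_T\prod_{\alpha\in I}\chi_{T,\alpha},\qquad
F_\theta^\far=\sum_{T\in\theta}F_T\prod_{\alpha\in\cS}(1-\chi_{T,\alpha}),
\]
and let $F^I$ and $F^\far$ be the sums over $\theta$. Expanding the product gives
\begin{equation}\label{eq:split}
F=F^\far-\sum_{I\ne\emptyset}(-1)^{\#I}F^I .
\end{equation}
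If $\cS$ is empty, only $F^\far$ is present. This is the base of the induction.

\subsection{The terms near the walls}
Define a smaller shape $\bb^I$ by
\[
\fb_j^I=\fb_j\cap\bigcap_{\alpha\in I,\ j(\alpha)=j}\ker\alpha .
\]
This is a shape, because $\fb_{j+1}\subset\fb_j^I\subset\fb_j$ and $I\subset\cS$.

\begin{lemma}\label{lem:near}
The function $F^I$ is the sum of an $O(1)$-admissible family of shape $\bb^I$, whose energy is $\lesssim\sE$ and whose maximal density is $\lesssim\sM$.
\end{lemma}

\begin{proof}
The spectrum of $F_\theta^I$ lies in
\begin{equation}\label{eq:spec}
k_\theta\Big(\Lambda+CP^*+\sum_{\alpha\in I}[-C,C]\,L^{2-2j(\alpha)}H_\alpha\Big).
\end{equation}
For $\alpha\in I$, we have $H_\alpha\perp\fb_j^I$ when $j\ge j(\alpha)$, and $L^{2-2j(\alpha)}\le L^{-2j}$ otherwise. So \eqref{eq:spec} is contained in $k_\theta(\Lambda+C(P^I)^*)$. Assign each $\theta$ to some $\theta_1\in\Theta^I$ with $\varrho^I(\theta,\theta_1)\le1$, and let $\widetilde F_{\theta_1}$ be the sum of the $F_\theta^I$ assigned to $\theta_1$. By Lemma \ref{lem:stable} for $\bb^I$, this family is $O(1)$-admissible.

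Fix $\theta_1$. Let $\omega$ be either $1$ or a weight $\omega'_{k,x}$ with $\bb'\le\bb^I$ and $\varrho'(\theta_1,k)\le1$. In the second case, every $\theta$ assigned to $\theta_1$ has $\varrho'(\theta,k)\le2$, and so $k_\theta P\subset Ck\Pi'$. This has two consequences. First,
\[
\omega(y+z)\lesssim(1+\|z\|_\theta)^{n+1}\omega(y).
\]
Second, convolving $\omega$ with a nonnegative bump adapted to $k\Pi'$ gives a comparable function whose spectrum lies in $Ck_\theta P^*$ for all these $\theta$. By \eqref{eq:spec} and Lemma \ref{lem:overlap}, therefore,
\begin{equation}\label{eq:orth}
\int|\widetilde F_{\theta_1}|^2\omega\lesssim\sum_{\theta\text{ assigned to }\theta_1}\int|F_\theta^I|^2\omega .
\end{equation}

Choose $I_0\subset I$ so that, for each $j$, its roots with $j(\alpha)=j$ restrict to a basis of the annihilator of $\fb_j^I$ in $\fb_j^*$. Then $v^I/v=L^{-2\#I_0}$. Rotate by $k_\theta^{-1}$, and rescale $\fb_j\ominus\fb_{j+1}$ by $L^{2j}$ and $\fp_\alpha$ by $L^{j(\alpha)}$, so that $P$ becomes comparable to the unit ball. In these coordinates $\alpha_T$ is the functional $\alpha\circ\pi_{\fb_j\ominus\fb_{j+1}}$, with $j=j(\alpha)$, up to an error of norm $O(L^{-2})$. The functionals $\alpha_T$, $\alpha\in I_0$, are thus uniformly independent. By \eqref{eq:chi},
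\[
\int w_T\,\omega\prod_{\alpha\in I}|\chi_{T,\alpha}|\lesssim\frac{v^I}{v}\,|P|\,\omega(x_T).
\]
Using the Cauchy--Schwarz inequality, the bound $\sum_{T\in\theta}w_T\lesssim1$ and \eqref{eq:aT}, we find
\[
\int|F_\theta^I|^2\omega\lesssim\frac{v^I}v\sum_{T\in\theta}a_T^2|P|\,\omega(x_T)\lesssim\frac{v^I}v\int|F_\theta|^2\omega .
\]
Inserting this in \eqref{eq:orth} and summing over $\theta_1$ proves both bounds.
\end{proof}

\subsection{The term far from the walls}
Let $G_\theta$ be defined by \eqref{eq:G} for the family $(F_\theta^\far)$, and put $g=\sum_\theta G_\theta^{1/2}$. Since $|F_\theta^\far|\lesssim a_\infty$, we have
\begin{equation}\label{eq:g}
|F^\far|\le g,\qquad\sum_\theta G_\theta\lesssim a_\infty g .
\end{equation}
The following is the bush estimate.

\begin{lemma}\label{lem:bush}
We have $\int_\cX g^2\lesssim L^\kappa a_2^2\,|\cX|$.
\end{lemma}

\begin{proof}
Let $Z_T$ be the set of $x\in T^+$ with $\dist(\alpha_T(x),\mathcal C_{T,\alpha})\ge L^{-3}$ for all $\alpha\in\cS$. We first claim that, for $x\notin Z_T$ and all $y$,
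\begin{equation}\label{eq:tail}
w_T(x+y)\prod_{\alpha\in\cS}|1-\chi_{T,\alpha}(x+y)|\lesssim L^{-N/4}w_T(x)^{1/4}(1+L^4\|y\|_\theta)^{N/2}.
\end{equation}
If $x\notin T^+$, this follows from $w_T(x+y)\le w_T(x)^{1/2}(1+\|y\|_\theta)^{N/2}$ and $w_T(x)\le L^{-N}$. Otherwise some $\alpha\in\cS$ has
\[
L^2\dist(\alpha_T(x+y),\mathcal C_{T,\alpha})\lesssim L^{-1}(1+L^4\|y\|_\theta),
\]
and we combine \eqref{eq:chi} with $w_T(x+y)\le w_T(x)^{1/4}(1+\|y\|_\theta)^{N/4}$. This proves \eqref{eq:tail}. As $\#\Theta\lesssim L^{Jd}\le L^{N/4}$, it follows that
\begin{equation}\label{eq:gbound}
g\lesssim\sum_Ta_T1_{Z_T}+a_2 .
\end{equation}

Fix $x$. If $x\in Z_T$, then by \eqref{eq:quant} the set of $x'\in\cX\cap T^+$ satisfying
\[
|\alpha_T(x')-\alpha_T(x)|\ge L^{-3}\qquad\text{for all }\alpha\in\cS
\]
has measure at least $m_T/2$. By Lemma \ref{lem:twopoints} applied to $x'-x$, a given $x'$ arises in this way from $O(L^\kappa)$ directions $\theta$. For each $\theta$, the point $x$ lies in $O(L^n)$ of the sets $T^+$. Hence
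\[
\sum_{T:\,x\in Z_T}m_T\lesssim L^\kappa|\cX| .
\]
Indices with $m_T=0$ affect only a null subset of $\cX$, so we omit them. The Cauchy--Schwarz inequality now gives
\[
\int_\cX\Big(\sum_Ta_T1_{Z_T}\Big)^2\lesssim L^\kappa|\cX|\sum_T\frac{a_T^2}{m_T}|\cX\cap Z_T|\le L^\kappa|\cX|\,a_2^2 .
\]
Together with \eqref{eq:gbound}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:bush} and Chebyshev's inequality, there is a set $\cX'\subset\cX$ with $|\cX'|\ge|\cX|/2$ on which $g\lesssim L^\kappa a_2$. The family $(F_\theta^\far)$ has spectra in $k_\theta(\Lambda+CL^2P^*)$, so it is $L^3$-admissible. It also satisfies $\sum_\theta\|F_\theta^\far\|_2^2\lesssim|P|a_2^2\lesssim v\sE$. By \eqref{eq:g}, Proposition \ref{prop:dec} and \eqref{eq:coeff},
\begin{align*}
\int_{\cX'}|F^\far|^p
&\lesssim L^\kappa a_2^{2(s-\sigma)}(a_\infty a_2)^\sigma\int|F^\far|^{2+2\sigma}\Big(\sum_\theta G_\theta\Big)^{-\sigma}\\
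&\lesssim L^\kappa\Big(\frac{\sE}{\cN}\Big)^{s-\sigma/2}\Big(\frac{\sM}{\cN^2}\Big)^{\sigma/2}\cN^{s+\sigma/2}\,\sE
=L^\kappa\,\sE^{(p-\sigma)/2}\,\sM^{\sigma/2}.
\end{align*}
Let $\kappa_0$ be the exponent in the last line. It does not depend on $J$, $A$ or the shape.

At each point of $\cX'$, one of the terms in \eqref{eq:split} is $\gtrsim\lambda$ in absolute value. The points where this holds for $F^\far$ are controlled by the estimate just proved. Those where it holds for some $F^I$ are controlled by Lemma \ref{lem:near} and the induction hypothesis, with no further power of $L$. This gives the required bound for $|\cX'|$, and hence for $|\cX|$.
\end{proof}

\section{Fourier restriction}\label{sec:restr}

In this section and the next we use the largest shape, with $\fb_j=\fa$ for all $j\le J$. Then $v=R^r$, the plank $P$ is comparable to $R\,\BB(\fa)+R^{1/2}\BB(\fa^\perp)$, and $\varrho$ is comparable to $R^{1/2}$ times the Riemannian distance on $K/M\simeq\cO_\Lambda$. Since $L=R^{1/(2J)}$ and $J$ is arbitrary, factors $L^\kappa$ may be replaced by $R^\epsilon$.

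Fix a Schwartz function $\phi$ on $\fp$ with compact spectrum and $|\phi|\ge1$ on the unit ball. As $\mu_\Lambda$ gives mass $O(R^{-d})$ to balls of radius $R^{-1}$, Schur's test gives
\begin{equation}\label{eq:trace}
\big\|\big(\phi(\cdot/R)E_\Lambda f\big)^\wedge\big\|_q\lesssim R^{r/q'}\|f\|_q,\qquad1\le q\le\infty .
\end{equation}

\begin{proposition}\label{prop:local}
Let $(s,\sigma)$ be allowed, and put $p_0=2+2s$ and $q_0=2p_0/(p_0-\sigma)$. For $p>p_0$, $q>q_0$ and $\epsilon>0$, and every ball $B_R$ of radius $R\geq1$,
\[
\|E_\Lambda f\|_{L^p(B_R)}\lesssim R^\epsilon\|f\|_q ,
\]
uniformly for $\Lambda\in B$.
\end{proposition}

\begin{proof}
We may assume that $R$ is large and, after modulating $f$, that $B_R$ is centered at $0$. Partition $K/M$ into sets $K_\theta$ contained in the unit $\varrho$-balls about the points $\theta$. Put $F_\theta=\phi(\cdot/R)E_\Lambda(f1_{K_\theta})$. This family is $O(1)$-admissible by Lemma \ref{lem:stable}, and $\|F_\theta\|_2^2\lesssim R^r\|f1_{K_\theta}\|_2^2$ by \eqref{eq:trace}. Thus $\sE\lesssim\|f\|_2^2$. A $\varrho'$-ball of radius $2$ has measure $\lesssim1/\cN'$, so also $\sM\lesssim\|f\|_\infty^2$.

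If $|f|\le1_Z$, Proposition \ref{prop:main} gives
\[
\lambda^{p_0}|\{x\in B_R:|E_\Lambda f(x)|>\lambda\}|\lesssim R^\epsilon\mu_\Lambda(Z)^{p_0/q_0}.
\]
Since $\|E_\Lambda f\|_\infty\le\mu_\Lambda(Z)^{1/q_0}$, integration in $\lambda$ yields $\|E_\Lambda f\|_{L^p(B_R)}\lesssim R^\epsilon\mu_\Lambda(Z)^{1/q_0}$. A general $f\in L^q$ is handled by splitting it into dyadic level sets.
\end{proof}

The factor $R^\epsilon$ is removed by Tao's argument \cite{Tao99}. We include the details, because the orbit is not a hypersurface.

\begin{lemma}\label{lem:eps}
Let $2\le q\le p<\infty$. Suppose that the conclusion of Proposition \ref{prop:local} holds for this pair, for all $\epsilon>0$ and all compact $B\subset\fa^+$. Then $\|E_\Lambda f\|_{p_1}\lesssim\|f\|_q$ for every $p_1>p$.
\end{lemma}

\begin{proof}
Call a family of $m$ balls $B(x_i,R)$ \emph{sparse} if the centers are $(mR)^{4n}$-separated. For such a family, with $R$ large, let $\phi_i=\phi((\cdot-x_i)/R)$ and $h_i=(\phi_iE_\Lambda f)^\wedge$. The support of $h_i$ is covered by the orbits $\cO_H$ with $|H-\Lambda|\lesssim R^{-1}$. Polar coordinates, the local estimate and H\"older's inequality give
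\[
\|E_\Lambda f\|_{L^p(B(x_i,R))}\lesssim R^{\epsilon-r/q'}\|h_i\|_q .
\]

We claim that $(\sum_i\|h_i\|_q^q)^{1/q}\lesssim R^{r/q'}\|f\|_q$. For $q=\infty$ this is \eqref{eq:trace}. For $q=2$, consider the operators $\phi_iE_\Lambda E_\Lambda^*\overline{\phi_j}$ on $L^2(\fp)$. Those with $i=j$ have norm $\lesssim R^r$, by \eqref{eq:trace}. The others have norm $\lesssim R^n|x_i-x_j|^{-1/2}$, because
\[
|E_\Lambda1(x)|\lesssim\prod_{\alpha\in\Delta^+}(1+|\alpha(x^+)|)^{-m_\alpha/2}\lesssim(1+|x|)^{-1/2}
\]
by \cite[Theorem 5.1]{Cle87}; see also \cite[\S3]{HHH26}. Sparseness and Schur's test prove the claim for $q=2$, and interpolation proves it in general. As $q\le p$, the $L^p$ norm of $E_\Lambda f$ on the union of a sparse family is $\lesssim R^\epsilon\|f\|_q$.

By \cite[Lemma 3.3]{Tao99}, for any integer $\nu\geq1$, a union $Z$ of $m$ cubes of a fixed large size can be covered by $O(\nu m^{1/\nu})$ sparse families of radius $O(m^{C^\nu})$. Choosing first $\nu$ large and then $\epsilon$ small, we get $\|E_\Lambda f\|_{L^p(Z)}\lesssim_\eta m^\eta\|f\|_q$ for every $\eta>0$.

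Now let $\|f\|_q=1$, and take $m$ grid cubes on each of which $\sup|E_\Lambda f|>\lambda$. Since $E_\Lambda f$ has bounded spectrum, the sum of the $p$-th powers of these suprema is dominated by a weighted average of $\|E_\Lambda f\|_{L^p(Z+y)}^p$ over translations $y$. Hence $m\lambda^p\lesssim m^{p\eta}$. Together with $|E_\Lambda f|\le1$, this gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
For an allowed pair we have $2<q_0<p_0$. Proposition \ref{prop:local}, Lemma \ref{lem:eps} and H\"older's inequality on $\cO_\Lambda$ therefore give \eqref{eq:ext} for all $p>p_0$ and $q>q_0$. Taking $s=\sigma=p_*/2-1$ gives $q_0=4p_*/(p_*+2)$, which proves the estimate in Theorem \ref{thm:2}. The assertions about the size of $p_*$ are in Corollary \ref{cor:allowed}.

Next, $p_0/q_0'=1+s+\sigma/2$. This equals $\frac{n+r}{n-r}$ when $(s,\sigma)=(\frac{3r}{2d},\frac rd)$, and also when $s=\sigma=\frac{4r}{3d}$. By Corollary \ref{cor:allowed}, the first pair is always allowed, and the second is allowed in types $B_2$, $BC_2$ and $G_2$. In both cases $(q_0,p_0)$ lies on the critical line. Interpolation with the trivial $L^1\to L^\infty$ bound then gives \eqref{eq:ext} whenever $p>p_0$ and $p>\frac{n+r}{n-r}q'$.
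\end{proof}

\section{Spectral projector}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $p=2+2s\ge p_*$, so that $(s,s)$ is allowed. Split the symbol of $\bP_R$ as $\sum_\theta\beta_\theta$, using a smooth partition of unity at scale $R^{-1/2}$ in the angular variable $K/M$. The differential of $\xi\mapsto\xi^+$ vanishes in the directions tangent to the orbits. Hence $\beta_\theta$ is a bump function adapted to $k_\theta(\Lambda+CP^*)$, and its kernel is $O_\nu(|P|^{-1}(1+\|x\|_\theta)^{-\nu})$ for every $\nu$.

For $f\in L^2\cap L^\infty$, put $F_\theta=\beta_\theta(D)f$. This family is $O(1)$-admissible, and $\sE\lesssim R^{-r}\|f\|_2^2$ by Plancherel's theorem.

To bound $\sM$, fix $\bb'$ and $k$. If $\varrho'(\theta,k)\le1$, then $k_\theta P\subset Ck\Pi'$. So the kernel of $\beta_\theta$ has $L^1$ norm $O(R^{-10n})$ outside $Lk\Pi'$. On $x+k\Pi'$ we may therefore replace $f$ by its restriction to $x+2Lk\Pi'$, with negligible error. Plancherel's theorem gives
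\[
\sum_{\varrho'(\theta,k)\le1}\int_{x+k\Pi'}|F_\theta|^2\lesssim L^n|\Pi'|\,\|f\|_\infty^2 .
\]
Summing over translates against the weight, and using $|\Pi'|\asymp R^n/\cN'$, we obtain $\sM\lesssim L^nR^d\|f\|_\infty^2$.

Suppose that $|f|\le1_Z$, where $Z$ lies in a cube of side $3LR$. Proposition \ref{prop:main} gives
\[
\lambda^p|\{|\bP_Rf|>\lambda\}|\lesssim L^\kappa\big(R^{-r}|Z|\big)^{1+s/2}R^{ds/2}\lesssim L^\kappa R^{ds-r}|Z| ,
\]
where we used $|Z|^{s/2}\lesssim(LR)^{ns/2}$. Note that $ds-r=p\big(\frac{n-r}2-\frac np\big)$. This is a restricted weak type estimate at every finite $p\ge p_*$, and the power of $R$ in the norm is affine in $1/p$. By the Marcinkiewicz interpolation theorem, the strong estimate holds for $p>p_*$ and $f$ supported in such a cube.

Finally, the kernel of $\bP_R$ has $L^1$ norm $O(R^{-5n})$ outside the ball of radius $LR$. We tile $\fp$ by cubes of side $LR$ and sum the $p$-th powers of the local estimates. Taking $J$ large completes the proof.
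\end{proof}

\end{document}
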